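\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{ml}[theorem]{Main Lemma}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{context}[theorem]{Context}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{discussion}[theorem]{Discussion}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\rest}{{\restriction}}
\newcommand{\biort}{{\rm biort}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\gs}{{\mathfrak s}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bfZ}{{\mathbf Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\varp}{{\varepsilon}}

\newenvironment{PROOF}[1]
 {\begin{proof}\renewcommand{\qedsymbol}{$\square_{#1}$}}
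 {\end{proof}}

\begin{document}

\title[Biorthogonal systems and the spread of powers]
{Biorthogonal systems in $C(K)$ and the spread of the powers of $K$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A compact space $K$ can be measured by the discrete subsets of its finite
powers, and by the biorthogonal systems of the Banach space $C(K)$. We
show that, consistently, neither measure bounds the other. This answers
four questions of Koszmider.

First we build a perfectly normal compact $K$ all of whose finite powers
are hereditarily separable, while $C(K)$ contains $\ell_1(\omega_1)$.
Second, for each $n\ge1$ we build a perfectly normal compact $K$ such that
$K^n$ is hereditarily separable, $K^{n+1}$ has an uncountable discrete
subset, and $C(K)$ has no uncountable biorthogonal system. The spaces
exist under $\diamondsuit$, and each can be added by a c.c.c.\ forcing of
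cardinality $\aleph_1$.

Both are limits of finite sets of words. For the first space these sets
are kept large in a probabilistic sense, which tolerates the relations
needed for hereditary separability. For the second we use a finite
semigroup which does not contain the identity but spans it linearly.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

We deal with the connection between the topology of a compact space $K$
and the biorthogonal systems of $C(K)$. A discrete subset of $K$ gives a
biorthogonal system whose functionals are point masses. An uncountable
biorthogonal system whose functionals have supports of size $n$ gives an
uncountable discrete subset of $K^n$. If $K$ is scattered and all its
finite powers are hereditarily separable, then $C(K)$ has no uncountable
biorthogonal system at all. This is how Kunen obtained, under CH, a
nonseparable Banach space without such systems; see \cite{Ne84}, and see
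\cite{Ko11} for the history.

How much of this connection survives for general $K$? The following are
Questions 3.7, 3.6, 3.9 and 4.9 of Koszmider \cite{Ko11} (see \ref{x3} for
the notation).
\begin{enumerate}
\item[(A)] Is there, consistently, a compact $K$ with
$s(K^n)<\biort(C(K))$ for all $n$?
\item[(B)] Is there, consistently, a compact $K$ with
$\biort(C(K))<s(K^n)$ for some $n$?
\item[(C)] Is $\biort_n(C(K))=s(K^n)$ for all, or for some, $n>1$?
\item[(D)] If $K$ is not metrizable and $C(K)$ has no uncountable
biorthogonal system, is some finite power of $K$ an $S$-space? Is $K^2$
one?
\end{enumerate}
We answer (A) and (B) positively, and (C) and (D) consistently negatively.

\begin{theorem}
\label{x1}
The following holds under $\diamondsuit$, and can be forced by a c.c.c.\
forcing of cardinality $\aleph_1$. There is a zero-dimensional compact $K$
of weight $\aleph_1$ such that:
\begin{enumerate}
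\item[$(a)$] $K$ is hereditarily Lindel\"of
\item[$(b)$] $K^n$ is hereditarily separable for every $n$
\item[$(c)$] $C(K)$ contains an isomorphic copy of $\ell_1(\omega_1)$, so
it has an uncountable biorthogonal system
\item[$(d)$] $K$ carries a Radon probability measure with nonseparable
measure algebra.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{x2}
Let $n\ge1$. The following holds under $\diamondsuit$, and can be forced
by a c.c.c.\ forcing of cardinality $\aleph_1$. There is a
zero-dimensional compact $K$ of weight $\aleph_1$ such that:
\begin{enumerate}
\item[$(a)$] $K$ is hereditarily Lindel\"of
\item[$(b)$] $K^n$ is hereditarily separable
\item[$(c)$] $K^{n+1}$ has an uncountable discrete subset
\item[$(d)$] $C(K)$ has no uncountable biorthogonal system.
\end{enumerate}
\end{theorem}

The closest earlier result on (A) is due to Brech and Koszmider
\cite{BK11}. For each $n$ separately, they force a compact $K$ with $K^n$
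hereditarily separable and an uncountable biorthogonal system in $C(K)$.
Their functionals have finite supports, so some higher power of $K$ has
uncountable spread. D\v zamonja and Kunen \cite{DK93} have, under CH, a
compact space with a nonseparable measure which is hereditarily separable
and hereditarily Lindel\"of; \ref{x1} gets this together with all finite
powers. Concerning (B), Lopez-Abad and Todor\v cevi\'c \cite{LT11} force
Banach spaces with no uncountable biorthogonal system whose dual ball has
uncountable spread. Ros{\l}anowski and Shelah \cite{RS00} force a Boolean
algebra whose irredundance is smaller than the spread of its free square.
Irredundance concerns only functionals of the form $\delta_x-\delta_y$,
whereas in \ref{x2} we have to handle all measures.

The general method is known: approximate the space by finite ones, and
amalgamate $\Delta$-systems of approximations so as to impose a relation.
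We take it from Bell, Ginsburg and Todor\v cevi\'c \cite{BGT82} and from
\cite{Ko09}, \cite{LT11}, \cite{To17}. Splitting a point into finitely many
points is as in \cite{BK11}, and signed averages of copies are used against
biorthogonal systems in \cite{LT11} and \cite{Lo16}. What we add is the
choice of the approximations.

To make $K^n$ hereditarily separable we arrange that, at any $n$ points,
some later member of a $\Delta$-system of coordinates behaves exactly like
the first. For \ref{x1} the point is that each single later member is
needed for this only with small probability, so measures hardly notice the
relation. For \ref{x2} each later member copies only a proper part of the
first one. This preserves a discrete set, but the parts can be added up
linearly to the whole.

The finite objects are defined in \S1, and the two amalgamations are
carried out in \S2 and \S3. In \S4 we pass to the limit by forcing, and in
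\S5 we prove the theorems. Only \S6, which replaces forcing by
$\diamondsuit$, depends on a substantial outside result.

\begin{notation}
\label{x3}
1) Spaces are Hausdorff and scalars are real. A family
$\langle(f_i,\mu_i):i\in I\rangle$ in $X\times X^*$ is a biorthogonal
system when $\mu_i(f_i)=1$ and $\mu_i(f_j)=0$ for $i\ne j$.

\noindent
2) $\biort(X)$ is the supremum of the cardinalities of such systems. In
$\biort_n(C(K))$ we allow only measures supported by at most $n$ points.
The spread $s(K)$ is the supremum of the cardinalities of the discrete
subspaces of $K$.

\noindent
3) An $S$-space is a regular space which is hereditarily separable but not
hereditarily Lindel\"of.

\noindent
4) A natural number $m$ is the set $\{0,\ldots,m-1\}$, and ${}^AW$ is the
set of functions from $A$ to $W$. For finite $W$ it has the product
topology.

\noindent
5) If $a=\{\alpha_0<\ldots<\alpha_{m-1}\}$ is a set of ordinals included
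in the domain of a function $x$, then $x\langle a\rangle$ is the word
$(x(\alpha_0),\ldots,x(\alpha_{m-1}))$.
\end{notation}

\section{Patterns and amalgams: basic definitions}

A pattern lists the words which a point of the future space is allowed to
show on a given finite set of coordinates. An amalgam does the same for a
$\Delta$-system of such sets. We name three relations which an amalgam may
impose. They are responsible for hereditary separability, for the
hereditary Lindel\"of property and for the absence of biorthogonal
systems, respectively.

\begin{context}
\label{a1}
$W$ is a finite set with at least two members, the alphabet.
\end{context}

\begin{definition}
\label{a2}
1) A \emph{pattern} of length $m\ge1$ is a nonempty set $Z\subseteq{}^mW$.

\noindent
2) Let $r<m$, $N\ge1$ and $m'=r+(N+1)(m-r)$, and let $a$ be a set of $m'$
ordinals. The \emph{root} of $a$ consists of its first $r$ members. We
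divide the rest into $N+1$ consecutive \emph{blocks} of size $m-r$,
numbered $0,\ldots,N$. The \emph{$(r,N)$-pieces} of $a$ are
$a_0,\ldots,a_N$, where $a_i$ is the union of the root and the $i$-th
block.

\noindent
3) For $y\in{}^{m'}W$ let $y[i]=y\langle a_i\rangle\in{}^mW$, where $a_i$
is the $i$-th piece of $m'$. So to specify $y$ is the same as to specify
words $y[0],\ldots,y[N]\in{}^mW$ with a common restriction to $r$.

\noindent
4) An \emph{$(r,N)$-amalgam} of a pattern $Z$ of length $m$ is a pattern
$Y$ of length $m'$ such that $y[i]\in Z$ for all $y\in Y$ and $i\le N$.
\end{definition}

\begin{definition}
\label{a3}
Let $Y$ be an $(r,N)$-amalgam of a pattern of length $m$.

\noindent
1) $Y$ is \emph{$k$-copying} when for any $y_1,\ldots,y_k\in Y$, not
necessarily distinct, there is $i\in\{1,\ldots,N\}$ such that
$y_\ell[i]=y_\ell[0]$ for $\ell=1,\ldots,k$.

\noindent
2) $Y$ is \emph{anticipating} when for every $y\in Y$ there is $i<N$ with
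$y[i]=y[N]$.

\noindent
3) $Y$ is \emph{$\eta$-linear} when there are reals $c_1,\ldots,c_N$ with
$\sum_i|c_i|\le3$ such that for every $F:{}^mW\to[-1,1]$ and $y\in Y$
\[
\Big|F(y[0])-\sum_{i=1}^Nc_iF(y[i])\Big|\le\eta.
\]
\end{definition}

\begin{definition}
\label{a4}
A \emph{frame} $\gs$ consists of $\bfZ$ and
$\langle\Gamma_k:1\le k<\omega\rangle$ such that:
\begin{enumerate}
\item[$(a)$] $\bfZ$ is a set of patterns, one of which has length $1$
\item[$(b)$] $\Gamma_k$ is a property of amalgams (formally, of triples
$(Y,r,N)$), and $\Gamma_{k+1}$ implies $\Gamma_k$
\item[$(c)$] if $Z\in\bfZ$ has length $m$, $r<m$ and $k\ge1$, then for
some $N>k$ there is an $(r,N)$-amalgam of $Z$ which belongs to $\bfZ$ and
satisfies $\Gamma_k$.
\end{enumerate}
\end{definition}

\section{Patterns which are large for measures}

Here we prepare for \ref{x1}. Think of a word being read from left to
right and repaired on the way, so that the result lies in the pattern. We
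call the pattern thick if this can be done at random, with each letter
changed only rarely. The convex hull of a thick pattern then behaves like
that of the whole cube, though the pattern itself may obey many relations.

\begin{context}
\label{b1}
$W=\{-1,1\}$, and $\varp\in(0,1/4)$ is fixed.
\end{context}

\begin{definition}
\label{b2}
1) A map $\sigma:{}^mW\to{}^mW$ is \emph{causal} when for each $j<m$ the
letter $\sigma(t)(j)$ depends only on $t\rest(j+1)$.

\noindent
2) A pattern $Z$ of length $m$ is \emph{thick} when there is a probability
distribution on the causal maps $\sigma:{}^mW\to Z$ such that
\[
\Prob\big(\sigma(t)(j)\ne t(j)\big)<\varp
\qquad\text{for every }t\in{}^mW\text{ and }j<m.
\]
\end{definition}

\begin{claim}
\label{b3}
Assume $Z$ is thick of length $m$, $r<m$ and $k\ge1$. Then for some $N>k$
there is a thick $(r,N)$-amalgam of $Z$ which is $k$-copying and
anticipating.
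\end{claim}

\begin{PROOF}{\ref{b3}}
Let the random map $\sigma$ witness that $Z$ is thick. Let $\varp'<\varp$
be the largest of the finitely many probabilities in \ref{b2}(2). Choose an
integer $L>k$ with $\varp'+k/L<\varp$. Let $I$ be the set of $k$-element
subsets of $L$, let $J=L\times Z$, and let $N=|I|+|J|+1$, so $N>k$. We
identify $\{1,\ldots,N-1\}$ with the disjoint union of $I$ and $J$.

Choose $v<L$ uniformly at random, independently of $\sigma$. With $m'$ as
in \ref{a2}(2), define a map $\tau=\tau_{\sigma,v}$ on ${}^{m'}W$ as
follows. Given $t$, let $z=\sigma(t[0])$ and for $i\le N$ put
\[
\tau(t)[i]=
\begin{cases}
z&\text{if }i\in I\text{ and }v\in i,\\
u&\text{if }i=(v,u)\in J\text{ and }u\rest r=z\rest r,\\
\sigma(t[i])&\text{otherwise.}
\end{cases}
\]
In particular the third case applies to $i=0$ and to $i=N$.
\begin{enumerate}
\item[$(*)_1$] $\tau(t)$ is well defined, and $\tau(t)[i]\in Z$ for all $i$.
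\end{enumerate}
[Why? The words $t[i]$ have a common restriction to $r$ and $\sigma$ is
causal. So $\sigma(t[i])\rest r=z\rest r$ for all $i$. Thus in each of the
three cases we get a member of $Z$ extending $z\rest r$.]
\begin{enumerate}
\item[$(*)_2$] $\tau$ is causal, for every value of $(\sigma,v)$.
\end{enumerate}
[Why? The $0$-th piece is an initial segment of $m'$, and there $\tau$ acts
as $\sigma$. Let $i\ge1$ and $r\le j<m$. The letter $\tau(t)[i](j)$ is
determined by $t[0]$ and $t[i]\rest(j+1)$. These occupy positions of $m'$
not later than the position of that letter.]
\begin{enumerate}
\item[$(*)_3$] $\Prob\big(\tau(t)(j)\ne t(j)\big)\le\varp'+k/L$ for all
$t$ and $j<m'$.
\end{enumerate}
[Why? Choose $i$ such that $j$ is in the $i$-th piece. The probability that
the third case does not apply to $i$ is $k/L$ if $i\in I$, at most $1/L$ if
$i\in J$, and zero otherwise. The probability that $\sigma$ changes the
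relevant letter of $t[i]$ is at most $\varp'$.]

Let $Y$ be the set of all the words $\tau_{\sigma,v}(t)$. By
$(*)_1$--$(*)_3$ it is a thick $(r,N)$-amalgam of $Z$.

Suppose $y_1,\ldots,y_k\in Y$ were obtained using the values
$v_1,\ldots,v_k$ of $v$. Some $i\in I$ contains all of
$v_1,\ldots,v_k$, and then $y_\ell[i]=y_\ell[0]$ for every $\ell$. So $Y$
is $k$-copying.

Lastly, suppose $y\in Y$ was obtained using $v$, and let $u=y[N]$. Then
$u\in Z$ and $u\rest r=y[0]\rest r$. Hence $y[i]=u$ for $i=(v,u)\in J$, so
$Y$ is anticipating.
\end{PROOF}

\begin{conclusion}
\label{b4}
We get a frame $\gs_\infty$ by letting $\bfZ$ be the set of thick patterns
and letting $\Gamma_k$ say ``$k$-copying and anticipating''.
\end{conclusion}

\begin{PROOF}{\ref{b4}}
The identity map shows that ${}^1W$ is thick. Clause \ref{a4}(b) is clear
and clause \ref{a4}(c) is \ref{b3}.
\end{PROOF}

\section{Patterns which preserve a discrete set}

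Now we prepare for \ref{x2}. Each coordinate will own $n+2$ points, which it
separates completely. Any other coordinate may see these points only
through a member of a fixed semigroup $S$ of singular maps. We need
that any $n$ letters are fixed by a member of $S$, that certain $n+1$
letters are not, and that $S$ spans the identity.

\begin{context}
\label{c1}
$n\ge1$ is fixed and $W=\{0,1,\ldots,n+1\}$.
\end{context}

\begin{definition}
\label{c2}
For nonempty $D\subseteq\{1,\ldots,n+1\}$ let $e_D:W\to W$ send the members
of $D$ to $0$ and fix the other letters. Let $S$ consist of all the maps
$e_D$ and all the constant maps from $W$ to $W$.
\end{definition}

\begin{observation}
\label{c3}
1) If $g\in S$ or $g$ is the identity, then $g\circ e_D\in S$.

\noindent
2) No member of $S$ fixes all of $1,\ldots,n+1$.

\noindent
3) For every real function $F$ on $W$ we have
$F=F\circ e_{\{1\}}+F\circ e_{\{2\}}-F\circ e_{\{1,2\}}$.
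\end{observation}

\begin{PROOF}{\ref{c3}}
1) We have $e_{D'}\circ e_D=e_{D'\cup D}$, and the other cases are trivial.

\noindent
2) The map $e_D$ moves the members of $D$. A constant map fixes only one
letter, and $n+1\ge2$.

\noindent
3) At $1$ the right side is $F(0)+F(1)-F(0)$, and at $2$ it is
$F(2)+F(0)-F(0)$. The other letters are fixed by all three maps.
\end{PROOF}

\begin{definition}
\label{c4}
Let $Z$ be a pattern of length $m$.

\noindent
1) A \emph{witness for} $j<m$ is a function $h:W\to Z$ such that the map
$w\mapsto h(w)(j')$ is:
\begin{enumerate}
\item[$(a)$] constant, for $j'<j$
\item[$(b)$] the identity, for $j'=j$
\item[$(c)$] a member of $S$, for $j<j'<m$.
\end{enumerate}

\noindent
2) $Z$ is \emph{separated} when every $j<m$ has a witness.
\end{definition}

\begin{claim}
\label{c5}
Assume $Z$ is separated of length $m$, $r<m$, and $L>n$ is an integer. Then
for some $N>L$ there is a separated $(r,N)$-amalgam of $Z$ which is
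$n$-copying, anticipating and $(2/L)$-linear.
\end{claim}

\begin{PROOF}{\ref{c5}}
Let $h_j$ be a witness for $j$, for each $j<m$. Let
\[
I=\big\{\{1\},\ldots,\{n+1\},\{1,2\}\big\}\times L,
\]
let $J=\{i_w:w\in W\}$ be a copy of $W$, and let $N=|I|+|J|+1$. Again we
identify $\{1,\ldots,N-1\}$ with the disjoint union of $I$ and $J$.

For each position in $m'=r+(N+1)(m-r)$ we define a function
$H:W\to{}^{m'}W$. A position outside the root is the copy of some
$j\in[r,m)$ in one of the blocks.
\smallskip

\noindent
\underline{Case 1}: the position is $j<r$.

Let $H(w)[i]=h_j(w)$ for all $i\le N$.
\smallskip

\noindent
\underline{Case 2}: it is the copy of $j$ in block $0$.

Let $H(w)[0]=h_j(w)$. For $i=(D,\ell)\in I$ let $H(w)[i]=h_j(e_D(w))$. For
the other $i$ let $H(w)[i]=h_j(0)$.
\smallskip

\noindent
\underline{Case 3}: it is the copy of $j$ in block $i_*\in I\cup J$.

Let $H(w)[i_*]=h_j(w)$. For the other $i$ let $H(w)[i]=h_j(0)$.
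\smallskip

\noindent
\underline{Case 4}: it is the copy of $j$ in block $N$.

Let $H(w)[N]=h_j(w)$. For $u\in W$ let $H(w)[i_u]=h_j(u)$. For the other
$i$ let $H(w)[i]=h_j(0)$.
\smallskip

In every case the words $H(w)[i]$, $i\le N$, are in $Z$ and have a common
restriction to $r$; in Cases 2--4 this holds by \ref{c4}(1)(a), as
$r\le j$. Let $Y$ be the union of the ranges of all these functions $H$. It
is an $(r,N)$-amalgam of $Z$.
\begin{enumerate}
\item[$(*)_1$] Each $H$ is a witness for its position, so $Y$ is separated.
\end{enumerate}
[Why? In Case 1 the position occurs only in the root, and every other
position gives a map $w\mapsto h_j(w)(j')$ with $j'\ne j$; the earlier
positions are those with $j'<j$. In Cases 2--4 the requirements hold in the
piece containing the position, since there $H$ is $h_j$. In Cases 3 and 4
the other pieces do not depend on $w$. In Case 2 the other blocks come
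later. Each of their positions gives either a constant map or a map
$g\circ e_D$ as in \ref{c3}(1).]
\begin{enumerate}
\item[$(*)_2$] $Y$ is anticipating.
\end{enumerate}
[Why? Let $y=H(w)$. In Cases 1, 2 and 4 we have $y[N]=y[i_w]$. In Case 3 we
have $y[N]=y[0]$.]
\begin{enumerate}
\item[$(*)_3$] Every $y\in Y$ satisfies one of the following:
\begin{enumerate}
\item[$(\alpha)$] for some $j$ and $w$ we have $y[0]=h_j(w)$, and
$y[(D,\ell)]=h_j(e_D(w))$ for all $(D,\ell)\in I$
\item[$(\beta)$] $y[i]=y[0]$ for all $i\in I$ with at most one exception.
\end{enumerate}
\end{enumerate}
[Why? Case 2 gives $(\alpha)$ and the other cases give $(\beta)$.]
\begin{enumerate}
\item[$(*)_4$] $Y$ is $n$-copying.
\end{enumerate}
[Why? Let $y_1,\ldots,y_n\in Y$. For each of them which satisfies
$(\alpha)$ fix a letter $w$ as there, and choose $d\in\{1,\ldots,n+1\}$
different from all these letters. As $L>n$, for some $\ell<L$ the index
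$i=(\{d\},\ell)$ is not the exception of any of the remaining words. This
$i$ is as required, since $e_{\{d\}}$ fixes every letter except $d$.]
\begin{enumerate}
\item[$(*)_5$] $Y$ is $(2/L)$-linear.
\end{enumerate}
[Why? For $\ell<L$ give the indices $(\{1\},\ell)$ and $(\{2\},\ell)$ the
coefficient $1/L$, and give $(\{1,2\},\ell)$ the coefficient $-1/L$. The
other $c_i$ are zero. So $\sum|c_i|=3$ and $\sum c_i=1$. Let
$F:{}^mW\to[-1,1]$. If $y$ satisfies $(\alpha)$ then
$F(y[0])=\sum c_iF(y[i])$, by \ref{c3}(3) applied to $F\circ h_j$. If $y$
satisfies $(\beta)$ then the difference between the two sides is
$\sum c_i\big(F(y[0])-F(y[i])\big)$. This sum has at most one nonzero term,
of absolute value at most $2/L$.]
\end{PROOF}

\begin{conclusion}
\label{c6}
We get a frame $\gs_n$ by letting $\bfZ$ be the set of separated patterns
and letting $\Gamma_k$ say ``$n$-copying, anticipating and
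$(1/k)$-linear''.
\end{conclusion}

\begin{PROOF}{\ref{c6}}
The pattern ${}^1W$ is separated and \ref{a4}(b) is clear. For \ref{a4}(c)
apply \ref{c5} with $L>\max\{n,2k\}$.
\end{PROOF}

\section{The general construction}

In this section the frame is arbitrary. We place its patterns on finite
subsets of $\omega_1$ and look for a directed family of them in which every
uncountable sequence of finite sets takes part in amalgams with each of the
properties $\Gamma_k$. The space consists of the points obeying all the
patterns in the family.

\begin{context}
\label{d1}
$\gs=(\bfZ,\langle\Gamma_k:1\le k<\omega\rangle)$ is a frame over the
alphabet $W$.
\end{context}

\begin{definition}
\label{d2}
1) $\bbP_\gs$ is the set of pairs $p=(a_p,Z_p)$ such that
$a_p\subseteq\omega_1$ is finite and $Z_p\in\bfZ$ has length $|a_p|$.

\noindent
2) We write $p\le q$, and say that $q$ extends $p$, when $a_p\subseteq a_q$
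and every $x:a_q\to W$ with $x\langle a_q\rangle\in Z_q$ satisfies
$x\langle a_p\rangle\in Z_p$.

\noindent
3) A set $G\subseteq\bbP_\gs$ is \emph{rich} when:
\begin{enumerate}
\item[$(a)$] any two members of $G$ have a common extension in $G$
\item[$(b)$] the set $A_G=\bigcup\{a_p:p\in G\}$ is uncountable
\item[$(c)$] if $k\ge1$ and $\langle b_\xi:\xi<\omega_1\rangle$ is a
sequence of nonempty finite subsets of $A_G$ with strictly increasing
maxima, then there are $q\in G$, $r$, $N$ and $\xi_0<\ldots<\xi_N$ such
that:
\begin{enumerate}
\item[$(\alpha)$] $Z_q$ is an $(r,N)$-amalgam satisfying $\Gamma_k$
\item[$(\beta)$] if $a_0,\ldots,a_N$ are the $(r,N)$-pieces of $a_q$, then
$b_{\xi_0}\subseteq a_0$, and for each $i\le N$ the increasing bijection
from $a_0$ to $a_i$ maps $b_{\xi_0}$ onto $b_{\xi_i}$.
\end{enumerate}
\end{enumerate}
\end{definition}

\begin{claim}
\label{d3}
$\bbP_\gs$ is a c.c.c.\ forcing of cardinality $\aleph_1$, and it forces
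that its generic set is rich.
\end{claim}

\begin{PROOF}{\ref{d3}}
Each finite set supports only finitely many conditions, and each singleton
supports one, so $|\bbP_\gs|=\aleph_1$. By the definitions:
\begin{enumerate}
\item[$(*)_1$] If $Z,Y\in\bfZ$, $Y$ is an $(r,N)$-amalgam of $Z$ and
$(a,Y)\in\bbP_\gs$, then $(a,Y)$ extends $(a_i,Z)$ for each $(r,N)$-piece
$a_i$ of $a$.
\end{enumerate}
Next we note:
\begin{enumerate}
\item[$(*)_2$] Let $k\ge1$, let $E\subseteq\omega_1$ be uncountable, and
let $p_\xi$, $\xi\in E$, be conditions with $\max a_{p_\xi}\ge\xi$. Then
there are $\xi_0<\ldots<\xi_N$ in $E$ and a common extension $q$ of the
$p_{\xi_i}$, such that $Z_q$ is an $(r,N)$-amalgam satisfying $\Gamma_k$
and the $i$-th piece of $a_q$ is $a_{p_{\xi_i}}$.
\end{enumerate}
[Why? Shrink $E$ so that all the $Z_{p_\xi}$ are one pattern $Z$, of length
$m$, and the sets $a_{p_\xi}$ are distinct and form a $\Delta$-system. Let
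$a_*$ be its root and $r=|a_*|$, so $r<m$. The sets $a_{p_\xi}\setminus
a_*$ are pairwise disjoint subsets of $\omega_1$. So after shrinking again
they lie above $a_*$, and the one with the smaller index lies entirely
below the one with the larger index. Take $N$ and $Y$ for $Z,r,k$ by
\ref{a4}(c), and take any $\xi_0<\ldots<\xi_N$ in $E$. By $(*)_1$,
$q=(\bigcup_ia_{p_{\xi_i}},Y)$ is as required.]

From an uncountable set of conditions we can choose distinct $p_\xi$,
$\xi<\omega_1$, with $\max a_{p_\xi}\ge\xi$. So $(*)_2$ gives the c.c.c.,
and $\omega_1$ is preserved.

Clause \ref{d2}(3)(a) holds for any generic set. Given $p$ and
$\gamma<\omega_1$, take a $(0,N)$-amalgam $Y\in\bfZ$ of $Z_p$, and a set
$a$ whose $0$-th piece is $a_p$ and whose other pieces lie above $\gamma$.
Then $(a,Y)$ extends $p$. So clause (b) is forced.

For clause (c), let $p$ force that $\langle\dot b_\xi:\xi<\omega_1\rangle$
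is a sequence as there, and let $k\ge1$. For each $\xi$ choose $p_\xi\ge p$
forcing a value $b_\xi$ to $\dot b_\xi$. As $p_\xi$ forces $b_\xi\subseteq
A_{\dot G}$, we can extend it so that $b_\xi\subseteq a_{p_\xi}$. The
maxima are forced to increase, so $\max a_{p_\xi}\ge\max b_\xi\ge\xi$.
Choose an uncountable $E$ on which $|a_{p_\xi}|$ and the position of
$b_\xi$ inside $a_{p_\xi}$ are constant. The condition $q$ given by $(*)_2$
extends $p$ and forces that $q,r,N,\xi_0,\ldots,\xi_N$ are as required.
\end{PROOF}

\begin{definition}
\label{d4}
Let $G$ be rich and $A=A_G$. For $p\in G$ let
\[
[p]=\{x\in{}^AW:x\langle a_p\rangle\in Z_p\},
\]
and let $K_G=\bigcap\{[p]:p\in G\}$.
\end{definition}

\begin{observation}
\label{d5}
Let $G$ be rich and $A=A_G$.

\noindent
1) $K_G$ is a nonempty zero-dimensional compact space of weight at most
$\aleph_1$.

\noindent
2) For every finite $b\subseteq A$ there is $p\in G$ such that $b\subseteq
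a_p$ and each member of $[p]$ agrees on $b$ with some member of $K_G$.

\noindent
3) Let $k\ge1$, let $C$ be a countable set, and let $f_\xi:{}^AW\to C$ be
locally constant for $\xi<\omega_1$. Then there are an $(r,N)$-amalgam $Y$
satisfying $\Gamma_k$, with pieces of some size $m$, ordinals
$\xi_0<\ldots<\xi_N$, a function $F:{}^mW\to C$ and a map $x\mapsto y_x$
from $K_G$ to $Y$, such that
\[
f_{\xi_i}(x)=F(y_x[i])\qquad\text{for all }x\in K_G\text{ and }i\le N.
\]
\end{observation}

\begin{PROOF}{\ref{d5}}
1) The sets $[p]$ are nonempty and clopen, and $p\le q$ implies
$[q]\subseteq[p]$. Now use \ref{d2}(3)(a) and compactness.

\noindent
2) If $t\in{}^bW$ has no extension in $K_G$, then by compactness it has none
in some $[p]$. There are finitely many such $t$, so \ref{d2}(3)(a) gives
one $p$ which works for all of them and satisfies $b\subseteq a_p$.

\noindent
3) Each $f_\xi$ depends only on a finite set $b_\xi\subseteq A$ of
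coordinates. As $A$ is unbounded in $\omega_1$, we can enlarge these sets,
by induction on $\xi$, so that their maxima strictly increase. Write
$f_\xi(x)=F_\xi(x\langle b_\xi\rangle)$. There are only countably many
possible $F_\xi$, so after passing to an uncountable subsequence they all
equal one function $F_*$.

Apply \ref{d2}(3)(c). Let $Y=Z_q$ and $y_x=x\langle a_q\rangle$, so
$y_x[i]=x\langle a_i\rangle$. Let $e\subseteq m$ be the set of places which
$b_{\xi_0}$ occupies in $a_0$; it is also the set of places of $b_{\xi_i}$
in $a_i$. Then $F(z)=F_*(z\langle e\rangle)$ is as required.
\end{PROOF}

\section{Proving the main theorems}

We first translate the three properties of amalgams into properties of
$K_G$; this uses only \ref{d5}(3). What the patterns were designed to
preserve then passes to $K_G$ by compactness.

\begin{claim}
\label{e1}
Let $G\subseteq\bbP_\gs$ be rich and $K=K_G$.

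\noindent
1) If some $\Gamma_k$ implies ``$n$-copying'', then $K^n$ is hereditarily
separable.

\noindent
2) If some $\Gamma_k$ implies ``anticipating'', then $K$ is hereditarily
Lindel\"of.

\noindent
3) If for every $\eta>0$ some $\Gamma_k$ implies ``$\eta$-linear'', then
$C(K)$ has no uncountable biorthogonal system.
\end{claim}

\begin{PROOF}{\ref{e1}}
Let $A=A_G$.

\noindent
1) Otherwise $K^n$ has a left-separated sequence of length $\omega_1$. That
is, there are points $\bar x_\xi\in K^n$ and sets $U_\xi=U^1_\xi\times
\ldots\times U^n_\xi$, with each $U^\ell_\xi$ clopen in ${}^AW$, such that
$\bar x_\xi\in U_\xi$ and $\bar x_\xi\notin U_\zeta$ for
$\xi<\zeta<\omega_1$. Apply \ref{d5}(3) to the functions
$f_\xi(x)=\{\ell:x\in U^\ell_\xi\}$, and write $\bar
x_{\xi_0}=(x_1,\ldots,x_n)$. As $Y$ is $n$-copying, there is $i\ge1$ with
$y_{x_\ell}[i]=y_{x_\ell}[0]$ for every $\ell$. Hence $\ell\in
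f_{\xi_0}(x_\ell)=f_{\xi_i}(x_\ell)$ for every $\ell$. This says that $\bar
x_{\xi_0}\in U_{\xi_i}$, a contradiction.

\noindent
2) Otherwise there are $x_\xi\in K$ and clopen $U_\xi\subseteq{}^AW$ such
that $x_\xi\in U_\xi$ and $x_\zeta\notin U_\xi$ for $\xi<\zeta<\omega_1$.
Apply \ref{d5}(3) to the characteristic functions of the $U_\xi$, and let
$x=x_{\xi_N}$. For some $i<N$ we have $y_x[i]=y_x[N]$. So $x\in
U_{\xi_i}$, a contradiction.

\noindent
3) Suppose $\langle(g_\xi,\mu_\xi):\xi<\omega_1\rangle$ is biorthogonal.
After rescaling and passing to an uncountable subsequence, $\|g_\xi\|=1$
and $\|\mu_\xi\|\le B$ for one constant $B$. Let $\eta=1/(6B)$. Choose
locally constant functions $f_\xi:{}^AW\to\mathbb Q\cap[-1,1]$ with
$|f_\xi-g_\xi|\le\eta$ on $K$. Apply \ref{d5}(3) with a $k$ which makes $Y$
$\eta$-linear, and let $c_1,\ldots,c_N$ be as in \ref{a3}(3). Then
$|f_{\xi_0}-\sum_{i\ge1}c_if_{\xi_i}|\le\eta$ on $K$. Since
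$\sum|c_i|\le3$, we get
\[
\Big\|g_{\xi_0}-\sum_{i=1}^Nc_ig_{\xi_i}\Big\|\le\eta+\eta+3\eta<1/B.
\]
But $\mu_{\xi_0}$ takes the value $1$ at this function, a contradiction.
\end{PROOF}

\begin{ml}
\label{e2}
1) If $G\subseteq\bbP_{\gs_\infty}$ is rich, then $K_G$ is as in \ref{x1}.

\noindent
2) If $n\ge1$ and $G\subseteq\bbP_{\gs_n}$ is rich, then $K_G$ is as in
\ref{x2}.
\end{ml}

\begin{PROOF}{\ref{e2}}
Write $A=A_G$ and $K=K_G$. Clauses (a), (b) of both theorems and clause
\ref{x2}(d) hold by \ref{e1}. In both theorems clause (c) implies that $K$
is not metrizable, so by \ref{d5}(1) its weight is $\aleph_1$. Three
clauses remain.
\medskip

\noindent
\underline{Stage A}: Clause \ref{x1}(c).

For $\alpha\in A$ let $\pi_\alpha\in C(K)$ be given by
$\pi_\alpha(x)=x(\alpha)\in\{-1,1\}$. It suffices to prove that for finite
$b\subseteq A$ and reals $c_\alpha$, $\alpha\in b$,
\begin{enumerate}
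\item[$\otimes_1$]
$(1-2\varp)\sum_{\alpha\in b}|c_\alpha|\le
\big\|\sum_{\alpha\in b}c_\alpha\pi_\alpha\big\|\le
\sum_{\alpha\in b}|c_\alpha|$.
\end{enumerate}
The upper bound is obvious. For the lower bound take $p\in G$ as in
\ref{d5}(2), and let the random map $\sigma$ witness that $Z_p$ is thick.
For $\alpha\in a_p$ let $j_\alpha=|a_p\cap\alpha|$. Choose a word $t$ of
length $|a_p|$ such that $c_\alpha t(j_\alpha)=|c_\alpha|$ for $\alpha\in
b$. The expected value of $c_\alpha\sigma(t)(j_\alpha)$ is at least
$(1-2\varp)|c_\alpha|$. Hence some $z\in Z_p$ satisfies
\[
\sum_{\alpha\in b}c_\alpha z(j_\alpha)\ge(1-2\varp)\sum_{\alpha\in b}|c_\alpha|.
\]
By the choice of $p$ there is $x\in K$ with $x(\alpha)=z(j_\alpha)$ for all
$\alpha\in b$, and $\otimes_1$ follows.

So the $\pi_\alpha$ span a copy of $\ell_1(\omega_1)$. Extending its
coordinate functionals by the Hahn--Banach theorem gives an uncountable
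biorthogonal system.
\medskip

\noindent
\underline{Stage B}: Clause \ref{x1}(d).

For $p\in G$ let $M_p$ be the set of Radon probability measures $\mu$ on
${}^AW$ such that $\mu([p])=1$ and
\begin{enumerate}
\item[$\otimes_2$] $\mu(\{x:x(\alpha)\ne x(\beta)\})\ge1/2-2\varp$
\end{enumerate}
for all distinct $\alpha,\beta\in a_p$. The sets $M_p$ are weak$^*$
compact, and $p\le q$ implies $M_q\subseteq M_p$.

They are also nonempty. Let $\sigma$ witness that $Z_p$ is thick, and let
$t$ be a uniformly random word, independent of $\sigma$. Two given letters
of $t$ differ with probability $1/2$, and each is changed with probability
less than $\varp$. So we get a member of $M_p$ by putting $\sigma(t)$ on
the coordinates in $a_p$ and the letter $1$ on all the others.

Hence some $\mu$ belongs to all the $M_p$. Its support is included in $K$,
and $\otimes_2$ holds for all distinct $\alpha,\beta\in A$. As $\varp<1/4$,
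the sets $\{x\in K:x(\alpha)=1\}$ form an uncountable uniformly separated
family in its measure algebra.
\medskip

\noindent
\underline{Stage C}: Clause \ref{x2}(c).

Now $W$ and $S$ are as in \S3. Fix $\alpha\in A$. For $p\in G$ with
$\alpha\in a_p$, let $T_p$ be the set of functions $H:W\to[p]$ such that
$w\mapsto H(w)(\alpha)$ is the identity and $w\mapsto H(w)(\beta)$ belongs
to $S$ for every $\beta\in a_p\setminus\{\alpha\}$. It is a closed subset
of a finite power of ${}^AW$. It is nonempty, because $Z_p$ is separated
and $S$ contains the constant maps. Also $p\le q$ implies $T_q\subseteq
T_p$. By compactness there is $H_\alpha:W\to K$ such that:
\begin{enumerate}
\item[$\otimes_3$] the map $w\mapsto H_\alpha(w)(\beta)$ is the identity
for $\beta=\alpha$, and belongs to $S$ for $\beta\in A\setminus\{\alpha\}$.
\end{enumerate}
Let $\bar x_\alpha=(H_\alpha(1),\ldots,H_\alpha(n+1))\in K^{n+1}$, and for
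$\beta\in A$ consider the open set
\[
U_\beta=\{(x_1,\ldots,x_{n+1})\in K^{n+1}:x_w(\beta)=w
\text{ for }w=1,\ldots,n+1\}.
\]
By $\otimes_3$ and \ref{c3}(2), $\bar x_\alpha\in U_\beta$ if and only if
$\alpha=\beta$. So $\{\bar x_\alpha:\alpha\in A\}$ is uncountable and
discrete.
\end{PROOF}

Together with \ref{d3}, this proves the forcing parts of \ref{x1} and
\ref{x2}.

\begin{conclusion}
\label{e3}
1) If $K$ is as in \ref{x1}, then $s(K^n)=\aleph_0<\aleph_1=\biort(C(K))$
for every $n$. This answers (A).

\noindent
2) Moreover, for this $K$ the space $C(K)$ is hereditarily Lindel\"of in
the topology of pointwise convergence, but is not Lindel\"of in the weak
topology. If CH holds, it has $\ell_\infty$ as a quotient.

\noindent
3) If $K$ is as in \ref{x2} for $n=1$, then for every $m\ge2$
\[
\biort_m(C(K))=\biort(C(K))=\aleph_0<\aleph_1=s(K^m),
\]
and no finite power of $K$ is an $S$-space. This answers (B), (C) and (D).
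\end{conclusion}

\begin{PROOF}{\ref{e3}}
1) A hereditarily separable space has countable spread.

\noindent
2) The first statement follows from \ref{x1}(b) by the theorem of Zenor
\cite{Ze80}: if all finite powers of $K$ are hereditarily separable, then
$C(K)$ is hereditarily Lindel\"of in the pointwise topology. In
$\ell_1(\omega_1)$ the sets
$\{u:\sum_\beta u(\beta)=1\text{ and }u\rest\alpha=0\}$, $\alpha<\omega_1$,
are nonempty, weakly closed and decreasing, and their intersection is
empty. So neither $\ell_1(\omega_1)$ nor $C(K)$ is weakly Lindel\"of. Under
CH there is a bounded operator from $\ell_1(\omega_1)$ onto $\ell_\infty$,
and it extends to $C(K)$ since $\ell_\infty$ is injective.

\noindent
3) The space $K$ is infinite, so it has an infinite discrete subset and
$\biort_1(C(K))\ge\aleph_0$. The equalities now follow from \ref{x2}(c) and
(d). Finally, $K$ is hereditarily Lindel\"of and its higher powers are not
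hereditarily separable.
\end{PROOF}

\begin{discussion}
\label{e4}
Some assumption beyond ZFC is needed in both theorems. Under
${\rm MA}_{\aleph_1}$, a regular space all of whose finite powers are
hereditarily separable is hereditarily Lindel\"of (Kunen \cite{Ku77}).
Applied to $K^2$, this makes a compact $K$ satisfying \ref{x1}(b)
metrizable. Under Martin's Maximum every nonseparable Banach space has an
uncountable biorthogonal system (Todor\v cevi\'c \cite{To06}), which
excludes \ref{x2}.
\end{discussion}

\section{Constructing the spaces under $\diamondsuit$}

Forcing was used only to get a rich set. Here we get one from
$\diamondsuit$, through the fully capturing construction schemes of
Todor\v cevi\'c. We state the result in our terminology.

\begin{fact}
\label{f1}
(\cite{To17}; see also \cite{CGT23}.) Assume $\diamondsuit$. Let
$m_k,r_k,N_k$, for $k<\omega$, be natural numbers such that $m_0=1$,
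$r_k<m_k$, $N_k>k$ and $m_{k+1}=r_k+(N_k+1)(m_k-r_k)$. Assume that every
natural number equals $r_k$ for infinitely many $k$. Then there are
families $\cF_k\subseteq[\omega_1]^{m_k}$ such that:
\begin{enumerate}
\item[$(a)$] every finite subset of $\omega_1$ is included in a member of
some $\cF_k$
\item[$(b)$] the intersection of two members of $\cF_k$ is an initial
segment of both
\item[$(c)$] the $(r_k,N_k)$-pieces of a member of $\cF_{k+1}$ belong to
$\cF_k$
\item[$(d)$] if $\mathcal B$ is an uncountable family of finite subsets of
$\omega_1$, then for infinitely many $k$ there are $a\in\cF_{k+1}$, with
pieces $a_0,\ldots,a_{N_k}$, and a set $b\subseteq a_0$ not included in the
root, such that for each $i\le N_k$ the increasing bijection from $a_0$ to
$a_i$ maps $b$ onto a member of $\mathcal B$.
\end{enumerate}
\end{fact}

\begin{claim}
\label{f2}
Assume $\diamondsuit$. For every frame $\gs$ there is a rich
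$G\subseteq\bbP_\gs$.
\end{claim}

\begin{PROOF}{\ref{f2}}
Fix numbers $r_k\le k$ taking each value infinitely often. By induction on
$k$ choose $Z_k\in\bfZ$, of length $m_k>k$. Let $Z_0$ have length $1$.
Given $Z_k$, use \ref{a4}(c) to choose $N_k>k+1$ and an
$(r_k,N_k)$-amalgam $Z_{k+1}\in\bfZ$ of $Z_k$ satisfying $\Gamma_{k+1}$.
Take the families $\cF_k$ from \ref{f1} and let
\[
G=\{(a,Z_k):k<\omega\text{ and }a\in\cF_k\}.
\]
\begin{enumerate}
\item[$(*)_1$] If $\ell\le k$, $a'\in\cF_\ell$ and $a\in\cF_k$, then
$a'\cap a$ is an initial segment of $a'$.
\end{enumerate}
[Why? By induction on $k$. For $k=\ell$ this is \ref{f1}(b). For larger
$k$, the set $a'\cap a$ is the union of the initial segments $a'\cap a_i$,
where $a_i$ ranges over the pieces of $a$.]
\begin{enumerate}
\item[$(*)_2$] If in addition $a'\subseteq a$, then $(a',Z_\ell)\le(a,Z_k)$.
\end{enumerate}
[Why? Again by induction on $k$. If $k=\ell$ then $a'=a$. Otherwise some
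piece $a_i$ of $a$ contains $\max a'$, so $a'\subseteq a_i$ by $(*)_1$.
Hence $(a',Z_\ell)\le(a_i,Z_{k-1})\le(a,Z_k)$.]

The $m_k$ are strictly increasing, so \ref{f1}(a) and $(*)_2$ give clause
(a) of \ref{d2}(3). Clause (b) holds as $A_G=\omega_1$. For clause (c), let
$k_*\ge1$ and $\langle b_\xi:\xi<\omega_1\rangle$ be given. Apply
\ref{f1}(d) to $\{b_\xi:\xi<\omega_1\}$, getting $k\ge k_*$, $a$ and $b$.
Let $b_{\xi_i}$ be the image of $b$ in $a_i$. As $b$ is not included in the
root, $\max b_{\xi_i}$ lies in the $i$-th block, and therefore
$\xi_0<\ldots<\xi_{N_k}$. The amalgam $Z_{k+1}$ satisfies $\Gamma_{k+1}$,
hence $\Gamma_{k_*}$. So $q=(a,Z_{k+1})$ is as required.
\end{PROOF}

By \ref{e2} and \ref{f2}, the proofs of Theorems \ref{x1} and \ref{x2} are
complete.

\begin{question}
\label{f3}
1) Does CH suffice for \ref{x1}?

\noindent
2) Can $\biort(C(K))$ and $\sup_ns(K^n)$ be separated in ZFC at larger
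cardinals? This is raised in \cite{Ko11}, and we do not settle it.
\end{question}

\end{document}
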